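\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title[Groups of units of torsion-free rings]{Finitely generated groups of units of torsion-free rings: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 11R18, 11R27}
\keywords{Fuchs' problem; groups of units; torsion-free rings; cyclotomic fields}

\begin{document}

\begin{abstract}
Fuchs asked which groups are groups of units of commutative rings. For a finite abelian group $T$ of even order, Del Corso gave a formula for the integers $r$ such that $T\times\Z^r$ is the group of units of a torsion-free ring.

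We give a short proof of this classification. The proof shows that the formula must be corrected for one explicit infinite family of groups $T$, and it gives the right answer for every $T$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
Dirichlet's Unit Theorem computes the group of units of a ring of algebraic integers. The inverse question, of deciding which groups are groups of units of commutative rings, goes back to Fuchs \cite[Problem 72]{Fuchs}.

Pearson and Schneider \cite{PS} answered it for finite cyclic groups, and Chebolu and Lockridge \cite{CL} for indecomposable abelian groups. Del Corso and Dvornicich \cite{DD} determined the finite abelian groups of units of torsion-free rings. Del Corso \cite{DC} then passed to finitely generated abelian groups, treating integral domains, torsion-free rings and reduced rings. Her results are an ingredient in the work of Del Corso and Stefanello \cite{DS} on general rings.

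\subsection{The question studied here}
We return to the main result of \cite{DC}, the classification for torsion-free rings (Theorem B there, stated in full as Theorem 5.1). All references to \cite{DC} are to its arXiv version. In Theorem \ref{main} we prove the following.

\begin{theoA}
Let $T$ be a finite abelian group of even order, and let $g(T)$ be the integer defined in \eqref{gT}. The integers $r$ for which $T\times\Z^r$ is the group of units of a torsion-free ring are exactly those with $r\ge g(T)$.
\end{theoA}

Our $g(T)$ equals the constant of \cite{DC} except on an explicit family of groups, which we call \emph{exceptional}. For these groups the formula of \cite{DC} is false. For instance,
\[
(\Z[\zeta_{96}]\times\Z[\zeta_{80}])^*\cong C_{96}\times C_{80}\times\Z^{30},
\]
whereas that formula requires rank at least $32$ (see Example \ref{counter}). Thus we prove the statement of \cite{DC} in every case where it is true, and we find the correct value in all the others. We know of no earlier correction, and of no proof other than the one in \cite{DC}.

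\subsection{Torsion-free rings: idea of proof}
The torsion units generate an order $B$ in a product of cyclotomic fields. We distribute the elementary divisors of $T$ among these fields and compute the excess rank of each field by one identity (Lemma \ref{excess}). When the total excess is small, Bézout's identity produces idempotents in $B$, and counting units of order $2$ completes the lower bound. For the converse we glue cyclotomic rings by congruences (Lemma \ref{glue}), so that the torsion units can be read off from the definition.

Several ideas are taken from \cite{DC}: the passage to $B$, the necessary conditions on the cyclotomic factors, the comparison of subgroups of powers in Step 3 below, and the maximal orders used in the construction, including the extra ``control'' factor. Detecting idempotents of an order by comaximality is standard; see Lenstra and Silverberg \cite[\S5]{LS} for a general treatment.

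The simplification is that we never study the rings generated by a single torsion unit. This removes the theory of cyclotomic polynomials and Chinese remainder maps in \cite[\S2.4 and \S4]{DC}. Moreover, one lemma replaces the two constructions of \cite[Propositions 5.7 and 5.8]{DC}. No result of \cite{DC} is assumed.

\subsection{Reduced rings}
In Section \ref{sec:reduced} we deduce the classification for reduced rings, and check that the exceptional groups add nothing to it.

\section{Notation and preliminary results}

Rings have an identity, and a ring is \emph{torsion-free} if its additive group is. We write $C_n$ for the cyclic group of order $n$, $[a,b]$ for the least common multiple, and $\zeta_n=\exp(2\pi i/n)$.

Let $G$ be a finite abelian group. Its \emph{elementary divisors} are the orders of the factors in a decomposition into nontrivial cyclic groups of prime power order, listed with multiplicity. Its \emph{$p$-rank} is the $\F_p$-dimension of $\{x\in G: x^p=1\}$. We put $G^{(m)}=\{x^m:x\in G\}$.

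\subsection{Cyclotomic rings}
We use the following classical facts (see \cite{Wa}). The ring of integers of $\Q(\zeta_n)$ is $\Z[\zeta_n]$. If $q>1$ is a power of a prime $p$, then the algebraic integer $1-\zeta_q$ divides $p$ and is not a unit. For $n$ even, Dirichlet's Unit Theorem gives
\[
\Z[\zeta_n]^*\cong C_n\times\Z^{u(n)},\quad\text{where } u(2)=0 \text{ and } u(n)=\frac{\phi(n)}2-1\text{ for }n>2.
\]

An \emph{order} in $\M=\prod_{j=1}^t\Z[\zeta_{n_j}]$, with all $n_j$ even, is a subring $B$ of finite additive index $N$. The kernel of $\M^*\to(\M/N\M)^*$ has finite index in $\M^*$. It is a group contained in $1+N\M\subseteq B$, so it lies in $B^*$. Hence
\begin{equation}\label{rank}
\rank B^*=\sum_{j=1}^t u(n_j).
\end{equation}

\subsection{Raising the rank}
Adjoining a Laurent variable can raise the rank by more than one: the units of $(\Z\times\Z)[x,x^{-1}]$ have rank $2$. We therefore adjoin variables in one coordinate only.

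\begin{lemma}\label{laurent}
Let $B$ be an order in $\M$ and let $m\ge0$. There is a commutative, reduced, torsion-free ring $A$ with $A^*\cong B^*\times\Z^m$.
\end{lemma}

\begin{proof}
Replace the first factor $D$ of $\M$ by $D[x_1^{\pm1},\dots,x_m^{\pm1}]$, obtaining a ring $\M'\supseteq\M$. Let $\pi\colon\M'\to\M$ send every $x_i$ to $1$, and put $A=\pi^{-1}(B)$. Since $D$ is a domain, $\M'^*=\M^*\times X$, where $X\cong\Z^m$ is the group of elements $(x_1^{v_1}\cdots x_m^{v_m},1,\dots,1)$. The group $A^*$ contains $B^*$ and $X$, and $\pi$ maps it into $B^*$. So $A^*=B^*\times X$.
\end{proof}

\section{Torsion-free rings: preliminary results}

In this section $e\ge2$ is a power of $2$ and $w=u(e)$. The first lemma serves for the lower bound and the second for the construction.

\begin{lemma}\label{excess}
Let $S$ be a set of pairwise coprime prime powers, none dividing $e$. Let $n$ be a positive common multiple of $e$ and the members of $S$, and put
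\[
\delta=u(n)-\sum_{q\in S}u([e,q]).
\]
Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $S=\{q\}$, $n=[e,q]$ and $\delta=0$;
\item[(b)] $S=\{3,2e\}$, $n=6e$ and $\delta=1$;
\item[(c)] $\delta\ge w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is empty, then $\delta=u(n)\ge u(e)$. Suppose it is not, and put $d=\phi(e)/2$, so that $d>w$. For $q\in S$ let $a_q=\phi([e,q])/\phi(e)$. This is $\phi(q)$ for $q$ odd and $q/e$ for $q$ even. So $a_q$ is an integer $\ge2$, equal to $2$ only for $q=3$ and $q=2e$.

Let $m$ be the least common multiple of $e$ and the members of $S$. Then $\phi(m)=2d\prod a_q$. The ratio $b=\phi(n)/\phi(m)$ is a positive integer and, as $m$ is even, $b=1$ only if $n=m$. We have
\[
\delta=d\Bigl(b\prod_{q\in S}a_q-\sum_{q\in S}a_q\Bigr)+|S|-1 .
\]
A product of integers $\ge2$ is at least their sum, with equality only for a single factor or for $2\cdot2$. So the integer in brackets is nonnegative. If it vanishes we are in case (a) or (b). Otherwise $\delta\ge d>w$.
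\end{proof}

We call $(q_0,q_1,\dots,q_m)$, with $m\ge0$, a \emph{block} if $q_1,\dots,q_m$ are odd prime powers $>1$, and $q_0$ divides all of them and is itself either $1$ or an odd prime power.

\begin{lemma}\label{glue}
For every block, the ring
\[
B=\Bigl\{(x_0,\dots,x_m)\in\prod_{i=0}^m\Z[\zeta_{eq_i}]\ :\ x_i\equiv x_0 \bmod (1-\zeta_{q_i})\ \text{ for }1\le i\le m\Bigr\}
\]
is an order, and $(B^*)_{tors}\cong C_e\times\prod_{i=0}^mC_{q_i}$.
\end{lemma}

\begin{proof}
The $i$-th congruence is taken in $\Z[\zeta_{eq_i}]$, which contains $x_0$ because $q_0\mid q_i$. Its modulus $I_i$ is a proper ideal containing an odd prime. In particular $I_i$ has finite index, so $B$ is an order.

A torsion unit of the product has coordinates $x_i=\xi_i\eta_i$, with unique $\xi_i\in\langle\zeta_e\rangle$ and $\eta_i\in\langle\zeta_{q_i}\rangle$. Both $\eta_i$ and $\eta_0$ are powers of $\zeta_{q_i}$, so both are $1$ modulo $I_i$. The $i$-th congruence therefore says that $\xi_i/\xi_0\equiv1$. If $\xi_i\ne\xi_0$, then some power of $\xi_i/\xi_0$ is $-1$, and the congruence would give $2\in I_i$, which is impossible. Hence the torsion units of $B$ are those with $\xi_0=\dots=\xi_m$ and arbitrary $\eta_i$.
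\end{proof}

\section{Torsion-free rings: the classification theorem}

\noindent\textbf{Notation for $T$.} Let $T$ be a finite abelian group of even order. Let $e$ be its smallest even elementary divisor, $\sigma\ge1$ the multiplicity of $e$, and $\LL$ the list of the other elementary divisors. Thus
\[
T\cong C_e^{\sigma}\times\prod_{q\in\LL}C_q .
\]
Let $s$ and $\rho$ be the numbers of odd and of even members of $\LL$, and let $s_0\le s$ be the number of odd primes dividing $|T|$. Put
\[
w=u(e),\qquad h(T)=\sum_{q\in\LL}u([e,q]).
\]
We say that $T$ is \emph{exceptional} if
\[
s_0=\sigma+1\quad\text{and}\quad T\cong C_{6e}^k\times T'\quad\text{with } 3\nmid|T'| \text{ and } 1\le k<w .
\]
Here $k$ is the $3$-rank of $T$, and the condition on $k$ forces $e\ge16$.

\begin{theo}\label{main}
Define
\begin{equation}\label{gT}
g(T)=h(T)+c(T),
\end{equation}
where
\[
c(T)=\begin{cases}
(\sigma-s)w&\text{if } s<\sigma,\\
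0&\text{if } s_0\le\sigma\le s,\\
w&\text{if } \sigma<s_0\text{ and $T$ is not exceptional},\\
k&\text{if $T$ is exceptional}.
\end{cases}
\]
Then $T\times\Z^r$ is the group of units of some torsion-free ring if and only if $r\ge g(T)$. The ring can be taken commutative and reduced.
\end{theo}

The formula of \cite[Theorem 5.1]{DC}, where $e$ is written $2^\varepsilon$, is the same except that it has $w$ in place of $k$ in the last line.

\begin{example}\label{counter}
Let $T=C_{96}\times C_{80}\cong C_{16}\times C_{32}\times C_3\times C_5$. Then $e=16$, $\sigma=1$, $s=s_0=2$, $w=3$ and
\[
h(T)=u(32)+u(48)+u(80)=7+7+15=29 .
\]
The formula of \cite{DC} gives $29+3=32$. But $\Z[\zeta_{96}]\times\Z[\zeta_{80}]$ has torsion units $T$ and unit rank $15+15=30$, which is the value of \eqref{gT}. The same happens for $C_{6e}\times C_{5e}$ for every power of two $e\ge16$.

The faulty step is the last assertion of \cite[Proposition 5.5]{DC}, by which any departure from the minimal product of cyclotomic rings raises the rank by at least $w$. Replacing $\Z[\zeta_{3e}]\times\Z[\zeta_{2e}]$ by $\Z[\zeta_{6e}]$ raises it only by $1$. This is case (b) of Lemma \ref{excess}.
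\end{example}

\subsection{Proof of Theorem \ref{main}: the ``only if'' part}
Let $A$ be a torsion-free ring with $A^*\cong T\times\Z^r$, and identify $T$ with $(A^*)_{tors}$.

\smallskip
\noindent\emph{Step 1: passing to an order.}
Let $B$ be the subring generated by $T$. Since $T\subseteq B^*\subseteq A^*$, we have $(B^*)_{tors}=T$ and $\rank B^*\le r$. The algebra $B\otimes\Q$ is a quotient of the group algebra $\Q T$. So it is a product of fields by Maschke's theorem, and each field is generated by roots of unity. As $B$ is torsion-free and finitely generated as a $\Z$-module, it is an order in some $\M=\prod_{j=1}^t\Z[\zeta_{n_j}]$ with all $n_j$ even. Thus
\[
T\subseteq U:=(\M^*)_{tors}=\prod_{j=1}^t\langle\zeta_{n_j}\rangle .
\]
By the choice of $e$, every element of order $2$ in $T$ is an $(e/2)$-th power in $T$. Write $-1=\gamma^{e/2}$ with $\gamma\in T$. Every coordinate of $\gamma$ has order $e$, so $e\mid n_j$ for all $j$.

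\smallskip
\noindent\emph{Step 2: distributing the elementary divisors.}
Let $q>1$ be a power of a prime $p$. Comparing the $p$-ranks of $T^{(q/p)}\subseteq U^{(q/p)}$ shows that the number of elementary divisors of $T$ divisible by $q$ is at most the number of indices $j$ with $q\mid n_j$. For $q=2$ this gives $t\ge\sigma+\rho$. It also lets us go through the powers of $p$ in $\LL$ in decreasing order, and assign each of them, say $q$, to an index $j$ with $q\mid n_j$ that has not yet received a power of $p$.

Do this for every prime, and let $S_j$ be the set of members of $\LL$ assigned to $j$. Lemma \ref{excess} applies to $(S_j,n_j)$ and gives a number $\delta_j\ge0$. By \eqref{rank},
\[
\rank B^*=h(T)+\Delta,\qquad\text{where }\Delta=\sum_{j=1}^t\delta_j .
\]
We must show that $\Delta\ge c(T)$. This is clear if $s_0\le\sigma\le s$. If $s<\sigma$, then at least $t-(s+\rho)\ge\sigma-s$ of the sets $S_j$ are empty, and each of them has $\delta_j\ge w$.

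\smallskip
\noindent\emph{Step 3: the case $\sigma<s_0$.}
Here $c(T)\le w$, so we may assume $\Delta<w$. Then every index is of type (a) or (b) in Lemma \ref{excess}, and $\Delta$ is the number of indices of type (b). The elementary divisors of $U$ are therefore the members of $\LL$ together with some copies of $e$. So the groups $T^{(e)}\subseteq U^{(e)}$ have the same order, whence $U^{(e)}\subseteq T$.

Let $\one_j\in\M$ be the idempotent of the $j$-th factor, and let $\ell$ be a prime dividing $n_j/e$. The element $z$ with $j$-th coordinate $\zeta_\ell$ and all other coordinates $1$ lies in $U^{(e)}$, hence in $B$. Therefore
\begin{equation}\label{idem}
\ell\,\one_j=\ell-(1+z+\dots+z^{\ell-1})\in B .
\end{equation}

For an odd prime $p$, let $J_p$ be the set of indices $j$ such that $S_j$ consists of a single power of $p$, and put $f_p=\sum_{j\in J_p}\one_j$. By \eqref{idem}, $pf_p\in B$. For $j\notin J_p$ the integer $n_j/e$ has a prime factor other than $p$, so \eqref{idem} also gives $N(1-f_p)\in B$ for some $N$ prime to $p$. Then $Nf_p\in B$, and Bézout's identity gives $f_p\in B$.

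We now have the following elements of order $2$ in $T$:
\begin{itemize}
\item $1-2f_p$, for each $p$ with $J_p\neq\emptyset$;
\item $1-2\cdot\one_j$, for each of the $\rho$ indices $j$ such that $S_j$ has an even member (take $\ell=2$ in \eqref{idem}).
\end{itemize}
They equal $-1$ on pairwise disjoint sets of coordinates, so they are independent. Since $T$ has $2$-rank $\sigma+\rho$, at most $\sigma$ of the sets $J_p$ are nonempty.

As $\sigma<s_0$, some odd prime $p$ dividing $|T|$ has $J_p=\emptyset$. Every power of such a prime in $\LL$ belongs to a set $S_j=\{3,2e\}$. So $3$ is the only such prime, which gives $s_0=\sigma+1$. Moreover $T\cong C_{6e}^{\Delta}\times T'$ with $3\nmid|T'|$ and $1\le\Delta<w$. Thus $T$ is exceptional and $c(T)=\Delta$. \qed

\subsection{Proof of Theorem \ref{main}: the ``if'' part}
By Lemma \ref{laurent} it suffices to find an order with torsion units $T$ and unit rank $g(T)$.

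Suppose first that $T$ is not exceptional. We arrange the $s$ odd members of $\LL$, together with some added $1$'s, into exactly $\sigma$ blocks.
\begin{itemize}
\item If $s<\sigma$, add $\sigma-s$ ones and use blocks of length one.
\item If $s_0\le\sigma\le s$, add nothing. Group the odd members by their prime, subdivide until there are $\sigma$ parts, and put a smallest member of each part first.
\item If $\sigma<s_0$, add a single $1$. Make $\sigma-1$ of the odd members into blocks of length one, and put the others in one block with $q_0=1$.
\end{itemize}
Take the product of the $\sigma$ orders given by Lemma \ref{glue} and of the rings $\Z[\zeta_q]$ for the even $q\in\LL$. Its torsion units form a group isomorphic to $T$. By \eqref{rank}, its unit rank is $h(T)$ plus $w$ for each added $1$, which is $g(T)$.

Now let $T\cong C_{6e}^k\times T'$ be exceptional. The group $T'$ has the same $e$ and $\sigma$ as $T$, and exactly $\sigma$ odd primes divide its order. The second case above gives an order $B'$ with torsion units $T'$ and unit rank $h(T')$. Since $u(6e)=u(3e)+u(2e)+1$, the order $\Z[\zeta_{6e}]^k\times B'$ has torsion units $T$ and unit rank $h(T)+k=g(T)$. \qed

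\section{Reduced rings}\label{sec:reduced}

As in \cite[\S6]{DC}, we use a result of Pearson and Schneider \cite[Proposition 1]{PS}: a commutative ring that is finitely generated as a $\Z$-module is the product of a finite ring and a ring whose additive torsion elements are nilpotent. Either factor may be zero.

\begin{theo}\label{reduced}
A finitely generated abelian group is the group of units of a reduced ring if and only if it is isomorphic to
\[
F_1^*\times\dots\times F_m^*\times T\times\Z^r,
\]
where $F_1,\dots,F_m$ are finite fields $(m\ge0)$, and either $T$ is trivial and $r\ge0$, or $T$ is finite abelian of even order and $r\ge g(T)$.
\end{theo}

\begin{proof}
Let $A$ be reduced, with $A^*$ finitely generated abelian. The subring generated by the torsion units splits as $B_1\times B_2$, with $B_1$ finite and $B_2$ torsion-free. Being reduced, $B_1$ is a product of finite fields. With $T=(B_2^*)_{tors}$ we have $(A^*)_{tors}=B_1^*\times T$. If $B_2\ne0$, then $|T|$ is even and $\rank A^*\ge\rank B_2^*\ge g(T)$.

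Conversely, take the product of the $F_i$ with the ring of Theorem \ref{main}, or with $\F_2[x_1^{\pm1},\dots,x_r^{\pm1}]$ when $T$ is trivial.
\end{proof}

\begin{remark}
An exceptional group can be written as $T\cong(\F_4^*)^k\times T''$, where $T''$ is not exceptional and $g(T'')=h(T'')\le g(T)$. So the list in Theorem \ref{reduced} is the same whether one uses our constant or that of \cite{DC}.
\end{remark}

\end{document}
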